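# A one-formula proof of the Alman–Williams theorem on probabilistic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alman and Williams proved that every symmetric Boolean function of $n$ bits has a probabilistic polynomial of error $\varepsilon$ and degree $O(\sqrt{n\log(1/\varepsilon)})$, over the integers and over every field. We give a short, non-recursive proof. A random knockout tournament among the variables writes the Hamming weight exactly as $\sum_j 2^jD_j$, where the $D_j$ are linear forms that are small with high probability. One Lagrange interpolation in these forms then handles every symmetric function. The only result quoted in the proof is Hoeffding's inequality.

## 1. Introduction

Write $|x|=x_1+\dots+x_n$. A *probabilistic polynomial* of error $\varepsilon$ and degree $d$ for a function $F$ on $\{0,1\}^n$ is a random polynomial $P$ of degree at most $d$ such that $\Pr[P(x)\ne F(x)]\le\varepsilon$ for every $x\in\{0,1\}^n$.

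### Previous results

By the work of Razborov [9] and Smolensky [10], MAJORITY requires degree $\Omega(\sqrt{n\log(1/\varepsilon)})$ for $2^{-n}\le\varepsilon\le1/3$. Srinivasan [11] matched this up to a factor $\operatorname{polylog} n$.

Alman and Williams [2, Theorems 1.1 and 1.2] obtained the optimal degree $d=O(\sqrt{n\log(1/\varepsilon)})$ for all symmetric Boolean functions, over $\mathbb Z$ and over every field. They also showed that their polynomial for MAJORITY can be sampled in time $\tilde O\big(\sum_{i\le d}\binom ni\big)$, where $\tilde O(M)$ means $M\operatorname{polylog}M$.

Their proof is the simplest one I know in the literature. It builds the polynomial for a threshold function from three recursive calls on a random sample of $n/10$ variables. Two calls test whether the sample is near the threshold. The outcome selects between the third call and an interpolating polynomial, whose coefficients are shown to be integers by a determinant computation. Correctness is an induction, with cases for the weight of the input and of the sample. General symmetric functions need a further argument that couples the recursions for different thresholds.

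The refinements by Alman, Chan and Williams [1] (fewer random bits) and by Srinivasan, Tripathi and Venkitesh [12] (small thresholds) keep this recursion.

### This paper

We prove the theorem in the following form.

**Theorem 1.** *Let $n\ge1$, $0<\varepsilon<1$, $f:\{0,\dots,n\}\to\mathbb Z$, and $d=\lfloor18\sqrt{n\ln(3/\varepsilon)}\rfloor$.*

*(a) There is a random multilinear $P\in\mathbb Z[x_1,\dots,x_n]$ of degree at most $d$ such that $\Pr[P(x)\ne f(|x|)]\le\varepsilon$ for every $x\in\{0,1\}^n$.*

*(b) If $f$ is Boolean, the list of coefficients of such a $P$ can be sampled in time $\tilde O\big(\sum_{i\le d}\binom ni\big)$.*

This contains Theorems 1.1 and 1.2 of [2] in full. An integer polynomial can be read over any field. For $\varepsilon\le1/2$ we have $\ln(3/\varepsilon)\le3\ln(1/\varepsilon)$, and for $\varepsilon>1/2$ a random constant in $\{0,1\}$ works for any Boolean function.

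**What is new is the proof.** We interpolate in the *sampling errors*, and not in the weight. The sampling errors determine the weight exactly. They also lie, with high probability, in a box around the origin that depends on neither $x$ nor $f$. So there is no need to find out whether $x$ is near a threshold. This removes the nearness test, the recursion, the case analysis and the reduction to threshold functions. An explicit interpolation formula replaces the determinant.

Sampling at geometrically decreasing rates, and interpolating on windows as wide as the sampling error, are ideas from [2]. Halving a set by keeping a random member of each pair is standard in discrepancy theory (see [8]), and telescoping over scales is familiar from chaining arguments.

Sections 2 and 3 prove Theorem 1. Section 4 is supplementary. It improves the random-bit bound of [1] and rederives the nearest-neighbor algorithm of [2].

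We use **Hoeffding's inequality** [7]: if $X$ is a sum of $m$ independent random variables, each confined to an interval of length $\ell$, then
$$\Pr\big[|X-\mathbb EX|>\tau\big]\le2\exp\big(-2\tau^2/(m\ell^2)\big)\qquad(\tau>0).$$

## 2. Proof of Theorem 1(a)

Take $N=2^k$ with $n\le N<2n$, and set $x_{n+1}=\dots=x_N=0$. Extend $f$ by zero to all of $\mathbb Z$. Put
$$L=\ln(3/\varepsilon)>1,\qquad t_j=\Big\lfloor\sqrt{(j+1)LN/2^j}\Big\rfloor\quad(0\le j\le k).$$

**Step 1: an identity for the weight.** Run a knockout tournament among $x_1,\dots,x_N$. In each round, pair up the remaining variables, and let an independent fair coin decide which member of each pair survives. Let $S_j$ be the sum of the $N/2^j$ variables remaining after $j$ rounds, and let $S_{k+1}=0$. The linear forms $D_j=S_j-2S_{j+1}$ telescope:
$$|x|=\sum_{j=0}^k2^jD_j(x).\tag{1}$$

**Step 2: the forms are small.** Fix $x\in\{0,1\}^n$. For $j<k$, the number $D_j(x)$ is the sum of "loser minus winner" over the $N/2^{j+1}$ matches of round $j+1$. Given the earlier rounds, these terms are independent, have mean zero and lie in $[-1,1]$. Since $D_j(x)$ is an integer, Hoeffding's inequality gives
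$$\Pr\big[|D_j(x)|>t_j\big]\le2e^{-(j+1)L}=2(\varepsilon/3)^{j+1}.$$
These bounds sum to at most $2\varepsilon/(3-\varepsilon)\le\varepsilon$. Also $|D_k(x)|\le1\le t_k$ always holds. So, with probability at least $1-\varepsilon$,
$$|D_j(x)|\le t_j\quad\text{for all }j.\tag{2}$$

**Step 3: interpolate.** As usual, $\binom yr$ denotes the polynomial $y(y-1)\cdots(y-r+1)/r!$, which is an integer at every integer $y$. Define
$$\boxed{\;Q(x)=\sum_{\substack{a_0,\dots,a_k\in\mathbb Z\\ |a_j|\le t_j}}f\Big(\sum_{j=0}^k2^ja_j\Big)\prod_{j=0}^k\binom{t_j+D_j(x)}{t_j+a_j}\binom{t_j-D_j(x)}{t_j-a_j}.\;}$$

Suppose (2) holds, so that all upper entries are nonnegative integers. The first binomial vanishes if $D_j(x)<a_j$, the second vanishes if $D_j(x)>a_j$, and both equal $1$ if $D_j(x)=a_j$. Only the term with $a_j=D_j(x)$ for all $j$ survives. By (1), $Q(x)=f(|x|)$.

Since the $D_j$ are linear,
$$\deg Q\le2\sum_jt_j\le2\sqrt{2nL}\,\sum_{j\ge0}\sqrt{(j+1)/2^j}\le18\sqrt{nL}.$$
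For the constant, put $\rho=2^{-1/2}$. By Cauchy–Schwarz, the series is at most $\big(\sum(j+1)\rho^j\sum\rho^j\big)^{1/2}=(1-\rho)^{-3/2}<6.31$.

**Step 4: integer coefficients.** Reduce $Q$ to a multilinear polynomial $P$ using $x_i^2=x_i$. This preserves values on $\{0,1\}^n$ and does not raise the degree. By inclusion–exclusion, the coefficient of $\prod_{i\in T}x_i$ in $P$ is
$$\sum_{U\subseteq T}(-1)^{|T\setminus U|}Q(\mathbf 1_U),\tag{3}$$
where $\mathbf 1_U$ is the indicator vector of $U$. This is an integer, because $Q$ takes an integer value at every point of the cube, whether or not (2) holds there. ∎

## 3. Proof of Theorem 1(b)

Let $M=\sum_{i\le d}\binom ni$. Since $M\ge2^{\min(d,n)}\ge2^{\sqrt n}$, time $M\cdot\operatorname{poly}(n)$ suffices. We compute values of $Q$ and then apply (3).

*Values.* If $d\ge n$, skip the tournament and use the exact values $Q(x)=f(|x|)$. Otherwise all $t_j<n$, and we toss the $N-1$ coins. By the definition of $Q$, we have $Q(x)=\sum_{w=0}^nf(w)\,g_w$, where $g_w$ is the coefficient of $z^w$ in
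$$\prod_{j=0}^k\ \sum_{a=-t_j}^{t_j}\binom{t_j+D_j(x)}{t_j+a}\binom{t_j-D_j(x)}{t_j-a}z^{2^ja}.$$
For a given $x$, this is a product of $k+1$ Laurent polynomials in one variable, with exponents of size $O(n^2)$ and $O(n)$-bit coefficients. So each value of $Q$ takes $\operatorname{poly}(n)$ time.

*Coefficients.* We use the standard fast Möbius inversion on sets of size at most $d$ (see [3]). Initialize $c_T=Q(\mathbf 1_T)$ for these $M$ sets. For $i=1,\dots,n$ in turn, subtract $c_{T\setminus\{i\}}$ from $c_T$ for every $T\ni i$. After pass $i$, the entry $c_T$ equals the part of (3) with $T\setminus U\subseteq\{1,\dots,i\}$. So at most $nM$ subtractions of $\operatorname{poly}(n)$-bit integers give all the coefficients. ∎

## 4. Two consequences

In this section, $\log$ is to base 2.

### Fewer random bits

Alman, Chan and Williams [1, Theorem 1.1] achieve the optimal degree for threshold functions with $O(\log n\log(n/\varepsilon))$ random bits. Identity (1) holds for arbitrary linear forms $S_1,\dots,S_k$, and this freedom gives a better bound when $\varepsilon=n^{-o(1)}$. For constant error it gives an explicit sample space of polynomial size.

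**Corollary 2.** *For $n\ge2$ and $\varepsilon\le1/2$, every symmetric Boolean function has a probabilistic polynomial over $\mathbb Z$ of error $\varepsilon$ and degree $O(\sqrt{n\log(1/\varepsilon)})$ that can be sampled with $O(\log n\log(1/\varepsilon))$ random bits.*

*Proof.* Pad to $N=2^k$ variables as before. Let $p$ be the least even integer that is at least $\max\{4,\log(1/\varepsilon)\}$. The values of a random polynomial of degree less than $p$ over $\mathbb F_N$ give $p$-wise independent uniform indices $i_1,\dots,i_N\in\{1,\dots,N\}$, using $pk$ random bits. Keep $S_0=|x|$ and $S_{k+1}=0$, and redefine
$$S_j=\sum_{r\le N/2^j}x_{i_r}\qquad(1\le j\le k).$$

Fix $x$ and put $Z_j=S_j(x)-|x|/2^j$, so that $Z_0=0$. Let $1\le j\le k$ and $m=N/2^j$. The $p$-th moment of $Z_j$ is the same as under full independence, so Hoeffding's inequality gives
$$\mathbb EZ_j^p\le\int_0^\infty pu^{p-1}\cdot2e^{-2u^2/m}\,du=2\,(p/2)!\,(m/2)^{p/2}\le(pm)^{p/2}.$$
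Put $\tau_j=2^{1-j/4}\sqrt{pN}$ for $0\le j\le k$. By Markov's inequality,
$$\Pr\big[|Z_j|>\tau_j\big]\le2^{-p-jp/4}\le\varepsilon2^{-j}\qquad(1\le j\le k).$$
So with probability at least $1-\varepsilon$ we have $|D_j(x)|=|Z_j-2Z_{j+1}|\le3\tau_j$ for all $j<k$. Also $|D_k(x)|\le1\le3\tau_k$. Steps 3 and 4 with $t_j=\lfloor3\tau_j\rfloor$ now give degree at most $6\sum_j\tau_j=O(\sqrt{pN})$. ∎

### Hamming nearest neighbors

For completeness we derive the main application in [2], its Theorem 1.3. The argument follows the method of [1, 2] and is not claimed as new; a faster algorithm is given in [1].

Like those papers, we use Coppersmith's theorem [6], as stated in [1, Lemma 2.1]. It implies that an $h\times M$ matrix and an $M\times h$ matrix over $\mathbb F_2$, with $M\le h^{0.17}$, can be multiplied in $\tilde O(h^2)$ operations.

**Corollary 3** ([2]). *Given $n$ database points and $n$ queries in $\{0,1\}^m$, where $m=c\log n$ and $c\ge2$ may depend on $n$, one can find a Hamming nearest neighbor of every query, with high probability, in time $n^{2-1/O(c\log^2c)}\operatorname{poly}(m)$.*

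The factor $\operatorname{poly}(m)$ also arises in [2], where it is suppressed in the statement.

*Proof.* Let $s=\lfloor n^{\gamma/(c\log^2c)}\rfloor$ for a small absolute constant $\gamma>0$. If $s<2$, brute force meets the bound. Otherwise, split the database into $h=\lceil n/s\rceil$ groups of size at most $s$.

Fix $r\in\{0,\dots,m\}$. Let $P$ be the polynomial of Theorem 1, read over $\mathbb F_2$, for the indicator of weight $r$ on $m$ bits with error $1/(10s)$. Since $\ln(30s)\le5\log s$, its degree is at most $\Delta=\beta\log n/\log c$, where $\beta=18\sqrt{5\gamma}$. For small enough $\gamma$ we have $s\le n^{0.1}$, and the number $M$ of multilinear monomials of degree at most $\Delta$ satisfies
$$M\le(em/\Delta)^\Delta\le n^{\beta(2+\log(e/\beta))}\le n^{0.1}\le h^{0.17}.$$

Choose an independent uniform bit $b_v$ for each database point $v$. For a query $q$ and a group $G$, consider
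$$A(q,G)=\sum_{v\in G}b_vP(q+v)\in\mathbb F_2.$$
If $G$ has no point at distance $r$ from $q$, this equals $1$ with probability at most $0.1$. If it has such a point, this equals $1$ with probability at least $0.45$.

As a polynomial in $q$, each $A(q,G)$ is multilinear of degree at most $\Delta$. So $A$ is the product of an $n\times M$ matrix of monomial values and an $M\times h$ matrix of coefficients. Direct expansion builds both in time $nM^2\operatorname{poly}(m)$. At most $s$ applications of Coppersmith's theorem multiply them in time $\tilde O(n^2/s)$.

Repeat this independently $O(\log(nm))$ times for each $r$. By Hoeffding's inequality and a union bound, with high probability we learn which distances occur between each query and each group. For each query, scan one group that attains the least distance. The total time is
$$(n^2/s+nM^2+ns)\operatorname{poly}(m)=(n^2/s)\operatorname{poly}(m).\qquad∎$$

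**Related work.** For degrees below $\sqrt n$, where the success probability is close to $1/2$, the best advantage for MAJORITY over $\mathbb F_2$ was determined up to constant factors by Viola [4] and by Byramji, Dahiya and Lovett [5]. That range lies outside the theorem treated here.
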